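\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Goss's Riemann hypothesis in higher rank]{Goss's Riemann hypothesis for $L$-series attached to Drinfeld modules of higher rank}
\author{Claude}
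\date{Autonomous unpublished manuscript}

\begin{abstract}
As a Riemann hypothesis in characteristic $p$, Goss conjectured that, at each $p$-adic exponent, the zeros of the $L$-series of a Drinfeld module generate an extension of $K_\infty$ of finite separable degree. For ordinary Drinfeld $\FF_p[\theta]$-modules of rank $r$ with constant coefficients, we prove that the conjecture holds if and only if $p\nmid r$. The counterexamples exist over every finite field. We also prove the conjecture for the dual $L$-series of every Drinfeld $\FF_p[\theta]$-module of rank $r<p$ whose coefficients have degree at most $p/3$ and whose first coefficient is non-zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $\Lambda(\chi,s)$ be the completed $L$-function of a primitive Dirichlet character. The generalized Riemann hypothesis asserts that the zeros of $u\mapsto\Lambda(\chi,1/2+iu)$ are real. In this form it is a statement about the field that the zeros generate over the completion of $\mathbb{Q}$ at infinity, and so it has an analogue for function fields.

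Let $q$ be a power of a prime $p$. Set $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$. Let $\CC_\infty$ be a completed algebraic closure of $K_\infty$, with valuation $v$ such that $v(\theta)=-1$. For monic $a\in A$ and $s=(x,y)\in\CC_\infty^\times\times\ZZ_p$, put
\[
\langle a\rangle:=a\theta^{-\deg a},\qquad a^s:=x^{\deg a}\langle a\rangle^y .
\]
For fixed $y$, the zeta function $\sum a^{-s}$ is entire in $x^{-1}$. Its zeros are simple and lie in $K_\infty$. This is due to Wan \cite{Wan} for $q=p$ (see also \cite{DV}) and to Sheats \cite{She} in general. For other base curves, B\"ockle \cite{Boc} treated one supersingular elliptic curve, and Kramer-Miller and Upton \cite{KMU} determined the Newton polygons of the zeta functions of all ordinary curves. Luo and Hu \cite{LH} have recently applied related methods to Pellarin's series. All of these results concern objects of rank one.

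\subsection{Drinfeld $A$-modules and Goss's conjecture}
Throughout the paper, $\phi$ is a Drinfeld $A$-module of rank $r\geq2$ given by
\[
\phi_\theta=\theta+a_1\tau+\dots+a_r\tau^r,\qquad a_i\in A,\quad a_r\neq0 .
\]
For a monic prime $P\nmid a_r$, let $\Frob_P$ be the Frobenius endomorphism of $\phi$ modulo $P$, acting on a Tate module at a prime other than $P$. The $L$-series of $\phi$ and its dual $L$-series are
\begin{align*}
L(\phi,s)&:=\prod_{P\nmid a_r}\det(1-P^{-s}\Frob_P)^{-1},\\
L(\phi^\vee,s)&:=\prod_{P\nmid a_r}\det(1-P^{-s}\Frob_P^{-1})^{-1}.
\end{align*}
The second one occurs in Taelman's class number formula \cite{Tae}. For fixed $y$, both are entire in $x^{-1}$ by work of Taguchi and Wan \cite{TW}. For the $L$-series $L(s)$ of Drinfeld modules, and more generally of $t$-modules, Goss proposed the following.

\begin{conjecture}[{\cite[Conj. 4]{Goss00}}]\label{C:Goss}
For every $y\in\ZZ_p$, the maximal separable subextension of the field generated over $K_\infty$ by the zeros of $L(x,y)$ is finite over $K_\infty$.
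\end{conjecture}

He also made a stronger conjecture, that almost all zeros are determined by their absolute values. In \cite{Goss01} he disproved the stronger statement and retained Conjecture \ref{C:Goss}. We know of no earlier result that decides it for a Drinfeld module of rank at least two without complex multiplication.

\subsection{The Main Results}
We assume that $a_1\neq0$. In the range of degrees considered here, this says that the reduction of $\phi$ at some prime of degree one has height one, so it is an ordinarity condition.

\begin{theorem}\label{T:1}
Suppose that $a_1,\dots,a_r\in\FF_q$ and $a_1\neq0$. Let $L(s)$ be either $L(\phi,s)$ or $L(\phi^\vee,s)$.
\begin{itemize}
\item[(i)] If $p\mid r$, then Conjecture \ref{C:Goss} is false for $L(s)$.
\item[(ii)] If $p\nmid r$ and $q=p$, then Conjecture \ref{C:Goss} is true for $L(s)$. More precisely, for every $y\in\ZZ_p$, all but finitely many zeros of $L(x,y)$ are simple and lie in $\FF_p(\mu_{r(p-1)})((\theta^{-1/r}))$.
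\end{itemize}
\end{theorem}

The counterexamples are explicit. If $q=p$ and $\phi_\theta=\theta+\tau+\tau^p$, then the conjecture fails for $L(\phi,s)$ at $y=p^2+1$. Our second result allows non-constant coefficients and primes of bad reduction.

\begin{theorem}\label{T:2}
Let $q=p$ be odd. Suppose that $a_1\neq0$ and $\deg a_i\leq p/3$ for all $i$. Then, for every $y\in\ZZ_p$, all but finitely many sides of the Newton polygon of $L(\phi^\vee,(x,y))$ have horizontal length at most $r$. If $r<p$, then Conjecture \ref{C:Goss} is true for $L(\phi^\vee,s)$.
\end{theorem}

By Theorem \ref{T:1}(i), the last assertion fails for $r=p$. The proofs proceed in four steps.
\begin{itemize}
\item[(I)] In \S2 we describe both $L$-series by $r\times r$ matrices, recall Anderson's trace formula, and prove an inequality about the digits of the exponent.
\item[(II)] In \S3 we write the $L$-series as a determinant in which certain columns are built from the logarithm series of $\phi$ (Proposition \ref{P:det}). These columns account for the carries that occur when $1$ is subtracted from the exponent. They are what allows us to treat every $y$.
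\item[(III)] In \S4 we find the dominant terms of the determinant on a sequence of large circles. For constant coefficients this gives all but finitely many slopes, together with the first subdominant term (Proposition \ref{P:const}).
\item[(IV)] In \S5 we deduce the theorems. The subdominant term involves a quotient of two consecutive logarithm coefficients. If $p\mid r$ and the conjecture held, this quotient would be a $p$-th power, which it is not.
\end{itemize}
The use of the trace formula with a multiplier made from the digits of the exponent follows \cite{KMU}; compare also the nuclei of Caruso and Gazda \cite{CG}. The encoding of logarithm coefficients by rational functions with poles at the points $\theta^{q^n}$ appears in the work of El-Guindy and Papanikolas \cite{EP}. Gezmi\c{s} \cite{Gez} used it to express special $L$-values in rank two as determinants.

\begin{remark}
When $q\neq p$, our positive results hold for the admissible exponents defined in \S2.3. We do not treat the other exponents, which already in rank one need the combinatorics of \cite{She}. We also do not consider the version of Conjecture \ref{C:Goss} at finite places.
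\end{remark}

\section{Preliminaries}
From now on we assume that $a_1\neq0$ and $\deg a_i\leq q/3$ for all $i$. We put $w_n:=\theta^{q^n}$, and we let $t$ be a variable over $\CC_\infty$. The coefficient of $t^m$ in a polynomial $f$ is written $(f)_m$.

\subsection{Logarithm coefficients}
The logarithm series $\sum\gamma_n\tau^n$ of $\phi$ is determined by $\gamma_0=1$, $\gamma_n=0$ for $n<0$, and
\begin{equation}\label{E:log}
(\theta-w_n)\gamma_n=\sum_{i=1}^r a_i^{q^{n-i}}\gamma_{n-i}.
\end{equation}
Set $v_n:=v(\gamma_n)$ for $n\geq0$. It is convenient to put $v_n:=0$ for $n<0$.

\begin{lemma}\label{L:log}
\begin{itemize}
\item[(i)] If $\alpha\in\FF_q$ and $a_1(\alpha)\neq0$, then $\gamma_n$ has order $-n$ at $\theta=\alpha$ for $n\geq 0$. In particular $\gamma_n\neq0$.
\item[(ii)] Suppose that all $a_i$ lie in $\FF_q$. Then $v_0<v_1<\cdots$. For $n\geq1$ we have
\[
q^n+v_{n-r}\leq v_n\leq q^n+v_{n-1},
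\]
with equality on the left if $n\geq r$. Moreover $v_{n+1}-2v_n+v_{n-1}\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Such an $\alpha$ exists because $\deg a_1<q$. For $n\geq 1$ the polynomial $\theta-w_n$ has a simple zero at $\alpha$. By induction, the term $i=1$ is the only term of least order on the right of \eqref{E:log}. This gives (i).

For (ii), assume inductively that $v_0<\dots<v_{n-1}\leq q+\dots+q^{n-1}$. Then \eqref{E:log} gives $v_n=q^n+v_{n-i}$, where $i\leq \min(n,r)$ is maximal with $a_i\neq0$. This continues the induction and proves the inequalities. For $n>r$, the second difference at $n$ exceeds the one at $n-r$ by $q^{n-1}(q-1)^2$, which proves the last claim.
\end{proof}

\subsection{Frobenius matrices and the trace formula}
We treat the two $L$-series together. Define $\Psi\in\Mat_r(\FF_q[t])$ and $J\subset\{1,\dots,r\}$ as follows, all unlisted entries being zero.
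\begin{itemize}
\item[] \emph{Case I.} $J=\{1\}$, $\Psi_{c,1}=a_c(t)$ for all $c$, and $\Psi_{c,c+1}=1$ for $c<r$.
\item[] \emph{Case II}, used only when all $a_i\in\FF_q$. Here $J=\{2,\dots,r\}$, and $\Psi$ is the inverse transpose of the matrix of Case I. Thus $\Psi_{r,1}=a_r^{-1}$, while $\Psi_{c,c+1}=1$ and $\Psi_{r,c+1}=-a_c/a_r$ for $c<r$.
\end{itemize}
We call the positions $(c,c+1)$ and $(r,1)$ \emph{cyclic}. The positions $(c,1)$ in Case I and $(r,c+1)$ in Case II, for $c<r$, are called \emph{chords}. Let $\epsilon_c:=1$ for $c\in J$ and $\epsilon_c:=0$ otherwise. Put
\[
\Delta:=\mathrm{diag}\big((\theta-t)^{\epsilon_1},\dots,(\theta-t)^{\epsilon_r}\big),\qquad \Phi:=\Psi\Delta^{-1}.
\]
For a matrix $\Xi(t)$ and a prime $P$ of degree $m$ with a root $\alpha$, write $\Xi_P:=\Xi(\alpha^{q^{m-1}})\cdots\Xi(\alpha^q)\Xi(\alpha)$. For $z\in\ZZ_p$ we define
\[
\cL(T,z):=\prod_P\det\big(1-T^{\deg P}\langle P\rangle^z\Phi_P\big)^{-1}\in K_\infty[[T]].
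\]
Each coefficient of this series is a continuous function of $z$.

If $P\nmid a_r$, then $\Frob_P$ has the same characteristic polynomial as $\tau^m$ on the $t$-motive of $\phi$ modulo $P$ (see \cite[\S5.6]{Goss96}). In Case I, the basis $\mathbf m=(1,\tau,\dots,\tau^{r-1})^{\tr}$ of this motive satisfies $\mathbf m=\Phi(\alpha)^{\tr}\tau\mathbf m$, where $\theta$ acts through $\phi$. Hence $\Phi_P$ has the eigenvalues of $\Frob_P^{-1}$. The matrix $\Phi$ of Case II is $(\theta-t)^{-1}$ times the inverse transpose of that of Case I, so there $\Phi_P$ has the eigenvalues of $P^{-1}\Frob_P$. Therefore
\begin{equation}\label{E:dict}
\begin{aligned}
L(\phi^\vee,(x,y))&=Q(x^{-1})\,\cL(x^{-1},-y)&&\text{in Case I},\\
L(\phi,(x,y))&=\cL(\theta x^{-1},1-y)&&\text{in Case II},
\end{aligned}
\end{equation}
where $Q$ is a non-zero polynomial coming from the primes that divide $a_r$.

Let $V:=tK[t]$, and let $\cC$ be the $K$-linear operator $\sum f_jt^j\mapsto\sum f_{qj}t^j$ on $K[[t]]$. It satisfies $\cC(g(t^q)f)=g\,\cC(f)$. Under $f\mapsto f\,dt/t$ it is the Cartier operator. Anderson's trace formula on the affine line reads as follows.

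\begin{theorem}[{\cite{And}}]\label{T:trace}
Let $\Xi\in\Mat_r(K[t])$. Let $W\subset V^r$ be a finite dimensional subspace, stable under $\cC\Xi$, such that every element of $V^r$ is sent into $W$ by some power of $\cC\Xi$. Then
\[
\prod_P\det(1-T^{\deg P}\Xi_P)^{-1}=\det(1-T\cC\Xi\mid W).
\]
\end{theorem}

For $\bx=\bx_0\in K^r$, define $\bx_n\in K^r$ for $n\geq1$ by
\begin{equation}\label{E:rec}
\Delta(w_n)\bx_n=\Psi(w_{n-1})\bx_{n-1}.
\end{equation}
Let $X_n$ and $Y_n$ be the matrices of $\bx\mapsto\bx_n$ in Cases I and II respectively. By \eqref{E:log}, the first column of $X_n$ is $(\gamma_n,\beta_{2,n},\dots,\beta_{r,n})^{\tr}$, where
\begin{equation}\label{E:beta}
\beta_{c,n}:=\sum_{i=c}^r a_i^{q^{n-1-i+c}}\gamma_{n-1-i+c}.
\end{equation}
Put $\ell_n:=(\theta-w_1)\cdots(\theta-w_n)$. When all $a_i\in\FF_q$, induction on $n$ gives
\begin{equation}\label{E:dual}
X_n^{\tr}Y_n=\ell_n^{-1}\Id_r,\qquad \det Y_n\in\FF_q^\times\ell_n^{1-r}.
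\end{equation}

\subsection{Admissible exponents}
Write $z=\sum z_iq^i\in\ZZ_p$ in base $q$. We call $z$ \emph{admissible} if $z_i<p$ for all $i$. When $q=p$, every $z$ is admissible. For $z\neq0$, let $k$ be the least index with $z_k\neq0$. For a positive integer $z$ put
\[
F:=\prod_i(1-t/w_i)^{z_i}\in K[t].
\]
We also set $u_n:=t/(t-w_n)$, so that $\cC u_n=u_{n+1}$.

Now let $z\notin\ZZ_{\geq0}$ be admissible. Let $e(1)\leq e(2)\leq\cdots$ be the sequence in which $q^i$ occurs $z_i$ times. Put $e(n):=0$ for $n\leq0$, and
\[
E(n):=\sum_{l\leq n}e(l),\qquad n_j:=(q-1)j,\qquad U_m(j):=\sum_{l=0}^{j-1}e(n_l+m).
\]
Note that $e(n)\to\infty$, and that $e(n)>e(n-q)$ for $n\geq1$.

\begin{lemma}\label{L:pot}
Let $i,j\geq0$ and $\sigma\leq m\leq\sigma+q$ be integers. Then
\[
E(qj-i+\sigma)\geq E(n_j+\sigma)+U_m(j)-U_m(i).
\]
The inequality is strict if $m=\sigma$, $i<j$ and $n_j+\sigma\geq0$.
\end{lemma}
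\begin{proof}
We have $qj-i=n_j+j-i$. If $i<j$, then
\[
E(qj-i+\sigma)-E(n_j+\sigma)=\sum_{a=1}^{j-i}e(n_j+\sigma+a)\geq\sum_{a=1}^{j-i}e(n_{j-a}+m).
\]
If $m=\sigma$, the two arguments for $a=1$ differ by $q$, which gives the strictness. If $i>j$, then
\[
E(n_j+\sigma)-E(qj-i+\sigma)=\sum_{a=0}^{i-j-1}e(n_j+\sigma-a)\leq\sum_{a=0}^{i-j-1}e(n_{j+a}+m).\qedhere
\]
\end{proof}

For such a $z$, we let $F$ be the polynomial attached to a truncation $\sum_{i\leq N}z_iq^i$ with $N\geq k$. The functions $e$ and $E$ always refer to $z$ itself. For all $m$ we have
\begin{equation}\label{E:coef}
v((F)_m)\geq E(m),\qquad v((Fu_k)_m)\geq E(m).
\end{equation}
Equality holds in both for $1\leq m\leq\deg F$. Indeed, the number of terms of least valuation in $(F)_m$ is a binomial coefficient $\binom{z_i}{l}$, which is prime to $p$. The same argument applies to the polynomial $Fu_k=-(t/w_k)F/(1-t/w_k)$.

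In expressions of the form $Ft^i$, \emph{we shall always read $t^0$ as $u_k$}. With this convention, set
\[
G_d:=\det\big((Ft^i)_{qj}\big)_{1\leq i,j\leq d},\qquad
H_d:=\det\big((a_r(t)Ft^{i-1})_{qj}\big)_{1\leq i,j\leq d}.
\]
The next lemma is a variant of the computation for the zeta function of $\FF_p[\theta]$ in \cite{KMU}.

\begin{lemma}\label{L:minor}
If $\deg F>n_d$, then
\[
v(G_d)=\sum_{j=1}^dE(n_j),\qquad v(H_d)=\sum_{j=1}^dE(n_j+1-\deg a_r).
\]
\end{lemma}
\begin{proof}
Take $\sigma=0$ for $G_d$ and $\sigma=1-\deg a_r$ for $H_d$. By \eqref{E:coef}, the entry with indices $i,j$ has valuation at least $E(qj-i+\sigma)$, with equality if $i=j$. Apply Lemma \ref{L:pot} with $m=\sigma$. Along a permutation the values of $U_\sigma$ cancel. Every permutation other than the identity uses a pair with $i<j$, so the diagonal gives the only term of least valuation.
\end{proof}

\section{A determinant formula for $\cL(T,z)$}
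In this section $z$ is a positive integer. Fix an even integer $D\geq\deg F+q$, and let $V_D\subset V$ consist of the polynomials of degree at most $D$. Define the operators
\[
\kappa(f):=\cC(Ff),\qquad \cP:=\Delta-T\kappa\Psi .
\]
Let $\be_1,\dots,\be_r$ be the standard basis of $K^r$, and let $K^J$ be the span of the $\be_c$ with $c\in J$. Put $\Pi_n:=F(w_0)\cdots F(w_{n-1})$. Then $v(\Pi_n)=0$ for $n\leq k$, and $\Pi_{k+1}=0$. For $\bx\in K^J$ set
\[
\xi(\bx):=\sum_{n=0}^k\Pi_nT^nu_n\bx_n .
\]
For $g\in K[t]$ we have $gu_n\equiv g(w_n)u_n$ modulo $V$. Hence, modulo $V^r[T]$,
\[
\cP\xi(\bx)\equiv\sum_{n=0}^k\big(\Pi_nT^nu_n\Delta(w_n)\bx_n-\Pi_{n+1}T^{n+1}u_{n+1}\Psi(w_n)\bx_n\big).
\]
The right side vanishes by \eqref{E:rec}, because $\Delta(w_0)\bx=0$ and $\Pi_{k+1}=0$. So $\cP\xi(\bx)$ has no finite poles.

Choose a basis $(\bx^{(c)})_{c\in J}$ of $K^J$, with determinant $\delta_0$. We define a square matrix $\cM$ over $K[T]$. Its rows are indexed by the pairs $(c,j)$ with $1\leq c\leq r$ and $1\leq j\leq D$, and record the coefficient of $t^j\be_c$. Its columns are indexed by the pairs $(c,i)$ with $1\leq i+\epsilon_c\leq D$. They are ordered so that column $(c,i)$ meets row $(c,i+\epsilon_c)$ on the diagonal. Column $(c,i)$ is $\cP(t^i\be_c)$ if $i\geq1$, and $\cP\xi(\bx^{(c)})$ if $i=0$.

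\begin{proposition}\label{P:det}
We have $\cL(T,z)=\delta_0^{-1}\det\cM$. In particular $\cL(T,z)$ is a polynomial in $T$.
\end{proposition}
\begin{proof}
Put $\Xi:=(1-t/\theta)^z\Phi\in\Mat_r(K[t])$, so that $\Xi_P=\langle P\rangle^z\Phi_P$. The polynomial
\[
\Gamma:=\prod_i\prod_{0\leq l<i}(1-t^{q^l}/w_i)^{z_i}
\]
satisfies $\Gamma(t^q)/\Gamma(t)=(1-t/\theta)^z/F$. Thus $\cC\Xi=\Gamma\,\kappa\Phi\,\Gamma^{-1}$, and we may apply Theorem \ref{T:trace} to $\kappa\Phi$ acting on $\Gamma^{-1}V^r$. The zeros of $\Gamma$ are $w_1,\dots,w_N$, where $z_N$ is the last non-zero digit. So $Z:=V_D\oplus Ku_1\oplus\dots\oplus Ku_k$ is contained in $\Gamma^{-1}V$.

If a rational function $f$ has a pole of order at most $m$ at $w$, then $\cC f$ has a pole of order at most $\lceil m/q\rceil$ at $w^q$. Also $\deg\cC f\leq(\deg f)/q$. The matrix $\Phi$ has only a simple pole at $w_0$, and $F(w_k)=0$. Hence, after $n$ applications of $\kappa\Phi$, an element of $\Gamma^{-1}V^r$ has at most simple poles at $w_1,\dots,w_n$, and no pole at $w_l$ for $k<l\leq n$. Its degree decreases as long as it exceeds $D$. The same observations show that $Z^r$ is stable. Therefore
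\[
\cL(T,z)=\det(1-T\kappa\Phi\mid Z^r).
\]

Since $(\theta-t)u_n=(\theta-w_n)u_n-t$, the space $\Delta^{-1}Z^r$ has a basis consisting of the $t^i\be_c$ with $1\leq i\leq D-\epsilon_c$, the $u_0\be_c$ with $c\in J$, and the $u_n\be_c$ with $1\leq n\leq k$. As $\cP=(1-T\kappa\Phi)\Delta$, the determinant of $\cP$ from $\Delta^{-1}Z^r$ to $Z^r$ is $\cL(T,z)$ up to a factor in $K^\times$. This remains so if we replace the $u_0\be_c$ by the $\xi(\bx^{(c)})$.

Now $\cP$ maps the span of the $\xi(\bx^{(c)})$ and the $t^i\be_c$ into $V_D^r[T]$, with matrix $\cM$. On the quotients, which have the basis $u_n\be_c$ with $1\leq n\leq k$, it is block triangular with the invertible diagonal blocks $\Delta(w_n)$. So $\det\cM$ is a constant multiple of $\cL(T,z)$. At $T=0$ we have $\det\cM=(-1)^{D|J|}\delta_0=\delta_0$.
\end{proof}

We now choose the basis. Since $\gamma_k\neq0$, we may put $b_c:=\beta_{c,k}/\gamma_k$ for $c\geq2$. In Case I we take $\bx^{(1)}=\gamma_k^{-1}\be_1$, so that
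\[
\bx^{(1)}_k=\be_1+b_2\be_2+\dots+b_r\be_r .
\]
In Case II, by \eqref{E:dual}, the space $Y_kK^J$ is the orthogonal complement of the first column of $X_k$. So we may take $\bx^{(c)}$ with $\bx^{(c)}_k=\be_c-b_c\be_1$. These choices depend only on $\phi$ and $k$. Fix $C\geq0$ such that all coordinates of the $\bx_n^{(c)}$, $n\leq k$, have valuation at least $-C$.

Let $\cN$ be obtained from $\cM$ by dividing each column $(c,0)$ by $\Pi_kT^k$. Then
\begin{equation}\label{E:N}
\cL(T,z)=\delta_0^{-1}(\Pi_kT^k)^{|J|}\det\cN .
\end{equation}
If $[\,\cdot\,]_+$ denotes the projection onto $V^r$ that kills all the $u_n\be_c$, then column $(c,0)$ of $\cN$ is
\begin{equation}\label{E:col}
\sum_{n=0}^k\frac{\Pi_n}{\Pi_k}T^{n-k}\big[\cP(u_n\bx_n^{(c)})\big]_+ .
\end{equation}

\section{The analysis of the Newton polygon}
In \S\S4.1--4.3 we fix an admissible $z\notin\ZZ_{\geq0}$ and apply \S3 to its truncations. As $N\to\infty$, the elements $\Pi_k$ tend to a unit. By \eqref{E:N}, $\det\cN$ tends coefficientwise to a Laurent series $\widetilde\cL(T)$, which is a non-zero constant multiple of $T^{-k|J|}\cL(T,z)$.

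For a given $d$ we take $N$ so large that $\deg F>n_d$, and we write
\[
e_*:=e(n_d+1).
\]
All bounds below are independent of $N$ and $D$, so they pass to the limit.

\subsection{The terms of the determinant}
We write each entry of $\cN$ as a sum of monomials in $T$. We call such a monomial an \emph{arc} from its column to its row. The columns with $i\geq1$ and the summand $n=k$ of \eqref{E:col} give the following arcs.
\begin{itemize}
\item[(a)] \emph{Unit arcs}: $\pm1$, from $(c,j-\epsilon_c)$ to $(c,j)$.
\item[(b)] \emph{$\theta$-arcs}: $\theta$, from $(c,j)$ to $(c,j)$, for $c\in J$.
\item[(c)] \emph{$\kappa$-arcs}: $-T(\Psi_{c,c'}Ft^i)_{qj}$, from $(c',i)$ to $(c,j)$. Such an arc is called cyclic or a chord according to the position $(c,c')$.
\item[(d)] \emph{$b$-arcs}: in Case I, $-Tb_{c+1}(Fu_k)_{qj}$ from $(1,0)$ to $(c,j)$ for $c<r$; in Case II, $Ta_r^{-1}b_{c'}(Fu_k)_{qj}$ from $(c',0)$ to $(r,j)$. We count these among the $\kappa$-arcs, as chords.
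\end{itemize}
The \emph{source} of each of these arcs is the first index of its column.

The summands $n<k$ of \eqref{E:col} give the \emph{low arcs}. We expand $\bx_n^{(c)}$ in the basis $\be_{c'}$, and we say that the arcs arising from $\be_{c'}$ have source $c'$. The part $\Delta$ of $\cP$ gives a low unit arc to $(c',1)$ if $c'\in J$. The part $-T\kappa\Psi$ gives low $\kappa$-arcs, which are cyclic or chords according to the entry of $\Psi$ involved.

For $m\geq1$ and $n\leq k$, the coefficient of $t^m$ in the expansion of $Fu_n$ at $t=\infty$ is $\sum_{l\geq0}w_n^l(F)_{m+l}$. It has valuation at least $E(m)$, because $e(1)=q^k\geq q^n$. We thus have the following bounds when $v(T)=-\rho<0$. A unit arc has valuation $0$, and a $\theta$-arc has valuation $-1$. A $\kappa$-arc with source $c'$, from a column with second index $i$ to the row $(c,j)$, has valuation at least
\begin{equation}\label{E:arc}
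E(qj-i-\deg\Psi_{c,c'})-\rho,
\end{equation}
where we take $\deg 0=0$. For a $b$-arc this bound must be lowered by $C$. For a low arc, we add $\rho-C$ to the bound for its type.

A \emph{term} is a choice of arcs that uses each row and each column once. The determinant of $\cN$ is the signed sum of the corresponding products. For a given term, let $S$ be the set of rows entered by $\kappa$-arcs, and let $s_c$ be the number of rows $(c,j)$ in $S$. Let $\nu$ be the number of low arcs, and put
\[
\delta:=r\sum_{c\in J}s_c-|J||S| .
\]
Thus $\delta=\sum_c(s_1-s_c)$ in Case I and $\delta=\sum_c(s_c-s_1)$ in Case II.

\begin{lemma}\label{L:flow}
\begin{itemize}
\item[(i)] We have $\delta\geq-(|J|-1)\nu$. In Case I there are at most $s_1-s_r$ chords.
\item[(ii)] Let $\nu=0$ and $c<r$. In Case I there are exactly $s_c-s_{c+1}$ chords in position $(c,1)$. In Case II there are exactly $s_{c+1}-s_c$ chords in position $(r,c+1)$.
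\end{itemize}
\end{lemma}
\begin{proof}
Let $D+m_c$ be the number of arcs with source $c$. Only for a low arc can the source differ from the first index of the column. Hence $m_c\geq0$ for $c\notin J$, we have $\sum_{c\in J}m_c\leq0$, and every sum of distinct $m_c$ is at most $\nu$. All $m_c$ vanish if $\nu=0$.

An arc that is not a $\kappa$-arc enters a row whose first index is its source. So exactly $s_c+m_c$ of the $\kappa$-arcs have source $c$.

In Case I, all $\kappa$-arcs with source $c+1$ are cyclic. So the number of chords in position $(c,1)$ is $s_c-s_{c+1}-m_{c+1}$, and the claims follow. In Case II, all $\kappa$-arcs entering rows $(c,j)$ with $c<r$ are cyclic. So the number of chords in position $(r,c+1)$ is $s_{c+1}+m_{c+1}-s_c$. This gives (ii), and also $s_c-s_1\geq-(m_2+\dots+m_c)$. The right side is at least $-\nu$ for $2\leq c<r$ and at least $0$ for $c=r$. Hence $\delta\geq-(r-2)\nu$.
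\end{proof}

Let $S_d$ be the set of rows $(c,j)$ with $j\leq d$. Consider the terms with $S=S_d$ that have no low arcs and no $\theta$-arcs. They have no chords, by Lemma \ref{L:flow}, so their sum factors into $r$ determinants. Up to a factor in $\FF_q^\times$ it equals
\begin{equation}\label{E:main}
G_d^{r-|J|}H_d^{|J|}T^{rd}.
\end{equation}

\subsection{Constant coefficients}
Put $b:=b_r$ and
\[
\lambda_d:=E(n_d)+|J|e_*/r .
\]

\begin{proposition}\label{P:const}
Suppose that all $a_i\in\FF_q$, and let $d\geq2$. Put $m:=rd-1$ in Case I and $m:=r(d-1)+1$ in Case II. Then
\[
\widetilde\cL(T)=A_dT^{r(d-1)}+A_d'T^{rd}+(bB_d+B_d')T^m+R_d(T),
\]
where $A_d,A_d',B_d,B_d'$ are $q^k$-th powers in $K_\infty$. There are real numbers $\mu_d$ and $\varepsilon_d$, with $\varepsilon_d\to\infty$, such that the following hold when $v(T)=-\lambda_d$.
\begin{itemize}
\item[(i)] $v(A_dT^{r(d-1)})=v(A_d'T^{rd})=\mu_d$.
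\item[(ii)] $v(B_d'T^m)\geq v(B_dT^m)=\mu_d+e_*/r$.
\item[(iii)] Every monomial of $R_d(T)$ has valuation at least $\mu_d+e_*/r+\varepsilon_d$.
\end{itemize}
\end{proposition}
\begin{proof}
Attach the number $U_q(i)$ to column $(c,i)$ and the number $U_q(j-\epsilon_c)$ to row $(c,j)$. Define the \emph{cost} of an arc to be its valuation, plus the number of its column, minus the number of its row. The valuation of a term is then the sum of the costs of its arcs.

We have $U_q(j)-U_q(j-1)=e(n_j+1)$. So a unit arc costs $0$, and a $\theta$-arc to $(c,j)$ costs $e(n_j+1)-1\geq0$. By \eqref{E:arc} and Lemma \ref{L:pot} with $\sigma=0$, a $\kappa$-arc to $(c,j)$ costs at least $E(n_j+\epsilon_c)-\lambda_d$. For $b$-arcs and low arcs the corrections of \S4.1 apply.

Put
\[
\eta(c,j):=E(n_j+\epsilon_c)-E(n_d+\epsilon_c),\qquad \mu_d:=\sum_{(c,j)\in S_{d-1}}\eta(c,j).
\]
Call a row $(c,j)$ \emph{irregular} if $j<d$ and it is not in $S$, or if $j>d$ and it is in $S$. The sum of $E(n_j+\epsilon_c)-\lambda_d$ over $S$ equals $\sum_S\eta+\delta e_*/r$. Hence every term has valuation at least
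\begin{equation}\label{E:excess}
\mu_d+\frac{\delta e_*}{r}+\sum_{\text{irregular}}|\eta(c,j)|+\sum_{\theta\text{-arcs}}(e(n_j+1)-1)+\nu\lambda_d-rC .
\end{equation}
The summand $-rC$ may be omitted if there are no $b$-arcs and no low arcs. For an irregular row we have $|\eta(c,j)|\geq e(n_d)$, and $|\eta(c,j)|\geq e_*$ if $j>d$ or $c\in J$.

Put $\varepsilon_d:=\min(e(n_d),e_*/r)-rC-1$. If $\nu\geq1$, then $\delta e_*/r+\nu\lambda_d\geq E(n_d)+e_*/r$ by Lemma \ref{L:flow}(i), so the term satisfies the bound in (iii). Now let $\nu=0$, so that $\delta\geq0$. A $\theta$-arc either enters an irregular row with $c\in J$ or costs at least $e_*-1$. Since $e_*\geq2e_*/r$, it follows from \eqref{E:excess} that the bound in (iii) holds for all terms outside the following two families. Neither family has low arcs or $\theta$-arcs.

\emph{First family: $\delta=0$, and no irregular row has $j>d$ or $c\in J$.} By Lemma \ref{L:flow}(ii) there are no chords and all $s_c$ are equal. Their common value is $d-1$ or $d$. Let $A_dT^{r(d-1)}$ and $A_d'T^{rd}$ be the corresponding sums. If the value is $d$, then $S=S_d$. If it is $d-1$, then either $S=S_{d-1}$, or there is an irregular row and the term has valuation greater than $\mu_d$. So (i) follows from \eqref{E:main} and Lemma \ref{L:minor}.

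\emph{Second family: $\delta=1$, and no row is irregular.} By Lemma \ref{L:flow}(ii) there is exactly one chord. In Case I it is in position $(r-1,1)$, and $S=S_d\setminus\{(r,d)\}$. In Case II it is in position $(r,r)$, and $S=S_{d-1}\cup\{(r,d)\}$. Let $B_d'T^m$ be the sum of the terms whose chord is not a $b$-arc. It satisfies the bound in (ii) by \eqref{E:excess}. The remaining terms sum to $bB_dT^m$, where $B_d$ is a product of $r$ determinants. We compute it up to a factor in $\FF_q^\times$.

In Case I, the rows $(r-1,j)$ of $S$ are matched with the columns $(1,0),(r,1),\dots,(r,d-1)$, and the rows $(r,j)$ of $S$ with the columns $(1,1),\dots,(1,d-1)$. Thus $B_d=H_dG_{d-1}G_d^{r-2}$ and $v(B_d)=v(A_d')-E(n_d)$.

In Case II, the rows $(r,j)$ of $S$ are matched with the columns $(r,0),(1,1),\dots,(1,d-1)$, and the rows $(r-1,j)$ of $S$ with the columns $(r,1),\dots,(r,d-1)$. Thus $B_d=H_dG_{d-1}H_{d-1}^{r-2}$ and $v(B_d)=v(A_d)+E(n_d+1)$. In both cases this gives (ii).

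Finally, $A_d,A_d',B_d,B_d'$ are polynomials over $\FF_q$ in the coefficients of $F$ and $Fu_k$, and these polynomials do not depend on $N$ or on the even integer $D$. The coefficients of $F$ and $Fu_k$ are $q^k$-th powers and converge as $N\to\infty$. The proposition follows in the limit.
\end{proof}

\subsection{Coefficients of small degree}

\begin{proposition}\label{P:small}
Let $q\geq3$, and assume that we are in Case I. For all large $d$, the Newton polygon of $\cL(T,z)$ has a vertex with abscissa $k+rd$ and ordinate
\[
v(\gamma_k)+\sum_{j=1}^d\big((r-1)E(n_j)+E(n_j+1-\deg a_r)\big).
\]
\end{proposition}
\begin{proof}
Put $h:=\lfloor q/3\rfloor\geq1$ and $\rho:=E(n_d+1)+(h-\frac12)e_*$, and let $v(T)=-\rho$. This time attach $U_1(i+\epsilon_c)$ to column $(c,i)$ and $U_1(j)$ to row $(c,j)$, and define costs as before. A unit arc costs $0$, and a $\theta$-arc to $(1,j)$ costs $e(n_j+1)-1$. Put $\sigma_r:=1-\deg a_r$, and $\sigma_c:=0$ for $c<r$. By \eqref{E:arc} and Lemma \ref{L:pot}, a $\kappa$-arc to $(c,j)$ costs at least $E(n_j+\sigma_c)-\rho$ if it is cyclic, and at least $E(n_j+1-h)-\rho$ in any case. We postpone the correction for $b$-arcs and low arcs, which concerns only column $(1,0)$.

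Give row $(c,j)$ the reference cost $E(n_j+\sigma_c)-\rho$ if $j\leq d$, and $0$ if $j>d$. By Lemma \ref{L:minor}, the reference costs add up to the valuation of \eqref{E:main}. A row of $S_d\setminus S$ exceeds its reference cost by at least $\rho-E(n_d+1)=(h-\frac12)e_*$. A row of $S\setminus S_d$ exceeds it by at least
\[
E(n_{d+1}+1-h)-\rho\geq(q-2h-\tfrac12)e_*\geq(h-\tfrac12)e_* .
\]
Any other row can fall below its reference cost only if it lies in $S_d$ and is entered by a chord, and then by at most $(h-1)e_*$.

Let $f$ be the size of the symmetric difference of $S$ and $S_d$. By Lemma \ref{L:flow}(i), the number of chords is at most $(s_1-d)+(d-s_r)\leq f$. So the total excess is at least $fe_*/2$. A $\theta$-arc to a row with $j>d$ adds at least $e_*-1\geq e_*/2$. A low arc adds $\rho-C\geq e_*-C$, and a $b$-arc subtracts at most $C$.

A term that does not occur in \eqref{E:main} has $f\geq1$, or a low arc, or a $\theta$-arc with $j>d$. Its valuation therefore exceeds that of \eqref{E:main} by at least $e_*/2-C$. For large $d$, the monomial of degree $rd$ is thus the only dominant monomial of $\widetilde\cL(T)$ on the circle $v(T)=-\rho$. Since $\delta_0=\gamma_k^{-1}$, the result follows from \eqref{E:N}.
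\end{proof}

\subsection{The exponent $z=0$}
Apply Proposition \ref{P:det} with $z=q^N$, with $\bx^{(c)}=\be_c$ and with a fixed $D$, and let $N\to\infty$. Then $F\to1$ and $\Pi_n\to1$. As $\deg\Psi_{c,c'}<q$, column $(c,0)$ tends coefficientwise to $-t$ times the projection of $\sum_nT^n\bx_n^{(c)}$ to $K^J$. In the limit, the off-diagonal entries of a column $(c,i)$ with $i\geq1$ lie in rows $(c',j)$ with $j<i+\epsilon_c$. The limit matrix is therefore block triangular, and
\begin{equation}\label{E:zero}
\cL(T,0)=\begin{cases}\sum_n\gamma_nT^n&\text{in Case I},\\[2pt]
\det\big(\sum_n(Y_n)_{c,c'}T^n\big)_{2\leq c,c'\leq r}&\text{in Case II}.\end{cases}
\end{equation}
In Case I this is a log-algebraic identity of the kind proved in \cite{CEP}.

\begin{proposition}\label{P:zero}
\begin{itemize}
\item[(i)] If all $a_i\in\FF_q$, then all but finitely many sides of the Newton polygon of $\cL(T,0)$ have length one.
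\item[(ii)] In Case I with $q\geq3$, all its sides have length at most $r$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) It suffices to show that the second differences of the valuations of the coefficients tend to infinity. In Case I this is Lemma \ref{L:log}(ii).

In Case II, let $\mathbf y_c(n)$ be the $c$-th row of $Y_n$ with its first entry deleted. By \eqref{E:rec}, $\mathbf y_1(n)=\mathbf y_2(n-1)$ and $(\theta-w_n)\mathbf y_c(n)=\mathbf y_{c+1}(n-1)$ for $2\leq c<r$. Also $(\theta-w_n)\mathbf y_r(n)$ is an $\FF_q$-linear combination of the $\mathbf y_c(n-1)$. Induction and Lemma \ref{L:log}(ii) show that the entries of $\mathbf y_1(n)$ have valuation at least $\deg\ell_n-v_n$, and that for $c\geq2$ those of $\mathbf y_c(n)$ have valuation at least
\[
\omega_c(n):=\deg\ell_n-v_{n-1-r+c}.
\]

List the increments $\omega_c(n)-\omega_c(n-1)$, $n\geq1$, as $I_1,I_2,\dots$, ordered first by increasing $n$ and then by decreasing $c$. We claim that $I_{m+1}-I_m\to\infty$. If both increments have the same $n$, the difference is a second difference of the $v_l$. In passing from $n$ to $n+1$ it is
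\[
q^{n+1}-q^n-(v_n-v_{n-1})+(v_{n+1-r}-v_{n-r})\geq v_{n+1-r}-v_{n-r}.
\]
So the claim follows from Lemma \ref{L:log}(ii).

The coefficient of $T^m$ in \eqref{E:zero} is the sum of $\det(\mathbf y_2(N_2),\dots,\mathbf y_r(N_r))$ over $N_2+\dots+N_r=m$. Each determinant has valuation at least $\sum_c\omega_c(N_c)$, which is a sum of $m$ distinct members of the list. Write $m=(r-1)n-(c-1)$ with $2\leq c\leq r$. The only tuple that gives the first $m$ members is $N_2=\dots=N_c=n-1$, $N_{c+1}=\dots=N_r=n$. For it,
\[
I_1+\dots+I_m=(r-1)\deg\ell_n-(c-1)q^n-\sum_{i=1}^rv_{n-i}+v_{n-1-r+c}.
\]
Its determinant is $(\theta-w_n)^{c-2}$ times the minor of $Y_n$ that omits row $c$ and column $1$. By \eqref{E:dual} this minor lies in $\FF_q^\times\ell_n^{2-r}\beta_{c,n}$. By \eqref{E:beta}, $v(\beta_{c,n})=v_{n-1-r+c}$ for $n\geq r$. So the valuation of the determinant exceeds $I_1+\dots+I_m$ by $\sum_{i=1}^rv_{n-i}-\deg\ell_{n-1}$, which is constant for $n\geq r$.

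For large $m$, every other tuple has an excess of at least $I_{m+1}-I_m$. Hence the coefficient of $T^m$ has valuation $I_1+\dots+I_m$ plus a constant, and (i) follows.

(ii) Put $h:=\lfloor q/3\rfloor$. By \eqref{E:log}, $v_n\geq q^n+\min_{0\leq l<n}(v_l-hq^l)$ for $n\geq1$. By induction,
\[
v_n\geq\frac{q-h}{q-1}(q^n-1).
\]
Call $n\geq0$ \emph{good} if $v_n\leq hq(q^n-1)/(q-1)$. Then $0$ is good. Solving \eqref{E:log}, taken at $n+r$, for $a_r^{q^n}\gamma_n$ shows that $v_l\leq v_n+hq^l$ for some $l$ with $n<l\leq n+r$. If $n$ is good, then so is this $l$.

It remains to see that every good $n\geq1$ gives a vertex. Let $0\leq l<n<l'$. At $n$, the segment from $(l,v_l)$ to $(l',v_{l'})$ has height at least
\[
\frac{v_{l'}}{l'-n+1}\geq\frac{q-h}{q-1}\cdot\frac{q^{n+1}-1}{2}>\frac{hq(q^n-1)}{q-1}\geq v_n,
\]
because $q-h\geq2h$. This proves (ii).
\end{proof}

\section{The proof of the main results}
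By \eqref{E:dict}, it is enough to prove the corresponding statements for the series $\cL(T,z)$. If $z$ is a positive integer, this series is a polynomial by Proposition \ref{P:det}, so it has only finitely many zeros.

\subsection{Proof of Theorem \ref{T:2}}
Since $q=p$, every $z$ is admissible. The bound on the sides follows from Propositions \ref{P:small} and \ref{P:zero}(ii). By Weierstrass preparation, all but finitely many zeros then have degree at most $r$ over $K_\infty$. Extensions of $K_\infty$ of degree less than $p$ are tame, so there are only finitely many of them. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{T:1}}
We prove a more precise statement.

\begin{theorem}\label{T:3}
Suppose that all $a_i\in\FF_q$ and $a_1\neq0$. Let $z\notin\ZZ_{\geq0}$ be admissible. For all large $d$, the series $\cL(T,z)$ has exactly $r$ zeros of valuation $-\lambda_d$, counted with multiplicity. All but finitely many zeros arise in this way.
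\begin{itemize}
\item[(i)] If $p\nmid r$, then for large $d$ these zeros are simple and lie in $\FF_q(\mu_{r(q-1)})((\theta^{-1/r}))$.
\item[(ii)] If $p\mid r$ and $z\in pr\ZZ_p$, then for large $d$ these zeros are simple, and together they generate an infinite separable extension of $K_\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $v(b)\geq-C$ and $e_*\to\infty$. By Proposition \ref{P:const}, for large $d$ the dominant monomials of $\widetilde\cL(T)$ on the circle $v(T)=-\lambda_d$ are exactly those of degrees $r(d-1)$ and $rd$. This proves the first two assertions.

(i) Put $T=\theta^{\lambda_d}X$, where $\theta^{\lambda_d}$ is an integral power of $\theta^{1/r}$. After scaling, the reduction of $\cL(T,z)$ is a power of $X$ times $X^r-\zeta$, with $\zeta\in\FF_q^\times$. The polynomial $X^r-\zeta$ has $r$ distinct roots in $\FF_q(\mu_{r(q-1)})$, and Hensel's lemma gives the claim.

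(ii) Write $r=p^ar_0$ with $p\nmid r_0$. As $z$ is admissible and lies in $pr\ZZ_p$, we have $p^{a+1}\mid q^k$. In particular $k\geq1$, and $b=a_r\gamma_{k-1}/\gamma_k$ by \eqref{E:beta}. By Lemma \ref{L:log}(i), $b$ has a simple zero at $\theta=0$. Writing $\partial:=d/d\theta$, we get $\partial b\neq0$.

Put $g_d:=b+B_d'/B_d$. The quotient $B_d'/B_d$ is a $p$-th power of non-negative valuation. Hence $\partial g_d=\partial b$. Since $\partial$ does not decrease valuations on $K_\infty$,
\begin{equation}\label{E:g}
-C\leq v(g_d)\leq v(\partial b)<\infty .
\end{equation}

Let $T_d$ be any zero of valuation $-\lambda_d$, and let $m$ be as in Proposition \ref{P:const}. We have $p\mid r$ and $m\equiv\pm1\pmod p$, so
\[
T_d\frac{d\widetilde\cL}{dT}(T_d)=mg_dB_dT_d^m+T_d\frac{dR_d}{dT}(T_d).
\]
By \eqref{E:g} and Proposition \ref{P:const}, for large $d$ the first summand has smaller valuation than the second. So $T_d$ is a simple zero. By Weierstrass preparation it is a simple root of a polynomial over $K_\infty$, and hence it is separable over $K_\infty$.

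Suppose that the $T_d$, for $d$ large, all lie in one finite separable extension $M$ of $K_\infty$. Then $\partial$ extends to a continuous derivation of $M$. We use the following consequence of continuity:
\begin{equation}\label{E:cont}
\text{if } f_d,h_d\in M^\times \text{ and } f_d/h_d^p\to1, \text{ then } \partial f_d/f_d\to0 .
\end{equation}

The equation $\widetilde\cL(T_d)=0$ first gives $T_d^r/(-A_d/A_d')\to1$. Since $p^{a+1}\mid q^k$, we can write $-A_d/A_d'=h_d^{p^{a+1}}$ with $h_d\in K_\infty^\times$. Taking $p^a$-th roots, we obtain $T_d^{r_0}/h_d^p\to1$. As $p\nmid r_0$, it follows from \eqref{E:cont} that
\[
\partial T_d/T_d\to0 .
\]
The same equation, together with \eqref{E:g} and Proposition \ref{P:const}(iii), also gives
\[
\frac{-A_dT_d^{r(d-1)}-A_d'T_d^{rd}}{g_dB_dT_d^m}\to1 .
\]
The numerator and $B_d$ are $p$-th powers in $M$. So \eqref{E:cont} applies to $g_dT_d^m$, and
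\[
\frac{\partial b}{g_d}+m\frac{\partial T_d}{T_d}\to0 .
\]
Therefore $\partial b/g_d\to0$. This contradicts \eqref{E:g}, which gives $v(\partial b/g_d)\leq v(\partial b)+C$.
\end{proof}

For Theorem \ref{T:1}(i), apply Theorem \ref{T:3}(ii) to $z=\sum_{i\geq k}q^i$ with $k$ large. When $q=r=p$ one may instead take $z=-p^2$, which by \eqref{E:dict} gives the example in \S1.3.

For Theorem \ref{T:1}(ii), every $z$ is admissible because $q=p$. The case $z\notin\ZZ_{\geq0}$ is Theorem \ref{T:3}(i). If $z=0$, then all but finitely many zeros are simple and lie in $K_\infty$, by Proposition \ref{P:zero}(i). Positive integers $z$ were dealt with at the start of this section. \qed

\end{document}
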